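\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\rad}{\operatorname{rad}}

\title{Optimal decoding of information from noisy and colluding sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rating system must cope with raters of very different skill, and also with raters who lie. We determine how accurately $M$ hidden qualities can be decoded when every rater adds Gaussian noise of an individual, arbitrary width and an informed coalition rewrites the reports of $k$ raters. We first find, up to a constant factor, the best error of an oracle that knows the widths and $k$. The formula holds for every set of widths and every $k$ up to the breakdown point. For $M\ge3$ we then construct a decoder that knows neither the widths nor $k$. Its error exceeds that of the oracle, deprived of its single best rater, by a factor of order at most $\sqrt{1+\log\log(k+3)/M}$. This factor cannot be improved, even if $k$ is revealed. Such an oracle can therefore be matched up to a constant exactly when $M$ is at least of order $\log\log k$.
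\end{abstract}

\section{Introduction and Model}

Much of what we believe about books, products or scientific work rests on scores given by strangers. Some of them are discerning, most are less so, and a few have an interest in the outcome. The remedies for these problems pull in opposite directions. To overcome noise, one should trust a small group of raters who agree closely. To overcome cheating, one should be wary of exactly such a group.

Yu, Zhang, Laureti and Moret~\cite{YZLM} formulated a prototype of this situation and proposed \emph{iterative refinement}, which estimates the qualities of the objects and the variances of the raters in turn (see also~\cite{LMZY,KV}). Their evidence for its accuracy and its resistance to abuse was mainly numerical. Our aim is a decoder for which both properties can be proved, together with a proof that no decoder has a better guarantee.

There are $N$ raters and $M$ objects with hidden qualities $Q=(Q_1,\dots,Q_M)$. The honest ratings of rater $i$ form the row
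\begin{equation}\label{model}
X_i=Q+\sigma_iZ_i ,
\end{equation}
where the $Z_i$ are independent standard Gaussian vectors in $\R^M$. The widths $\sigma_i>0$ are arbitrary. An \emph{attack} sees $Q$, the widths and all the honest rows, and replaces at most $k$ rows by anything it likes. It may be randomized. A \emph{decoder} sees only the resulting rows $x_1,\dots,x_N$ and returns a list of scores $q\in\R^M$. We measure its error by the Euclidean length $|q-Q|$. The measure used in~\cite{YZLM} is $\Delta=|q-Q|/\sqrt M$.

Each difficulty has been studied on its own. For $k=0$, Chierichetti, Dasgupta, Kumar and Lattanzi~\cite{CDKL} showed that when $M$ is at least of order $\log N$, one can match the known-variance error of the community with its best rater removed. Compton and Valiant~\cite{CV} reached this benchmark for $M\ge2$ up to powers of $\log N$. A single object and non-spherical noise are treated in~\cite{CV,HSS} and~\cite{DKLP}, again without attacks. For equal widths, the optimal error under a small fraction of contamination is due to Chen, Gao and Ren~\cite{CGR}. Peng and Neykov~\cite{PN} recently covered every $k<N/2$ for one known width, and listed an unknown width as an open direction. Heterogeneity that is visible to the decoder has been combined with contamination in~\cite{CLC}, for corruption rates, and in~\cite{NBY}, for batch sizes. Adaptation to an unknown corruption level is studied in~\cite{JOR}.

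We treat arbitrary unknown widths and an unknown coalition together. The combination produces an iterated logarithm of $k$, which appears neither without attacks nor with known widths and known $k$.

\section{Method}

For a list of scores $q$, let
\[
V_i(q)=\frac1M|x_i-q|^2
\]
be the apparent variance of rater $i$. Iterative refinement starts from the plain average and repeatedly averages the rows with weights proportional to $V_i^{-\beta}$. In this basic form, with unbounded ratings, two accomplices control it. The first reports any desired list, and the second reports whatever makes the plain average equal to that list. The first then has $V_i=0$ and takes all the weight forever. Attacks of this kind were pointed out by Rezvani et al.~\cite{RIBJ}.

We keep the apparent variances but use them to hold elections, in which nobody has more than one vote. Given two different lists $q$ and $q'$, rater $i$ prefers $q$ by the amount
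\[
b_i(q,q')=\frac{V_i(q')-V_i(q)}{V_i(q')+V_i(q)}\in[-1,1].
\]
When $q'$ is near $q$, the sum of the $b_i$ is to first order proportional to $\langle q-q',\sum_i(x_i-q)/V_i\rangle$. It thus reproduces the weighting $\beta=1$ of~\cite{YZLM}. Let $\clip(z)=\max\{-1,\min\{1,z\}\}$. For each \emph{level} $K=2,4,8,\dots$ define the tally
\begin{equation}\label{tally}
T_K(q,q')=\sum_{i=1}^N\clip\bigl(Kb_i(q,q')\bigr),
\qquad\text{and put}\quad
\lambda_K=1+\frac{\log(\log_2K)}{M}.
\end{equation}
A low level gives a full vote only to very precise raters. A high level gives one to many more, and is harder to overturn. We also need a tie-breaking tally,
\[
T_0(q,q')=\#\{i:|x_i-q|\le\epsilon|q-q'|\}-\#\{i:|x_i-q'|\le\epsilon|q-q'|\}.
\]
An attack changes each tally by at most $2k$.

The decoder has two constants, $a\ge1$ and $0<\epsilon\le1/4$. They depend only on the tolerated failure probability $\eta$ and are fixed in Appendix~\ref{app:upper}.
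\begin{enumerate}
\item Call a level $K$ \emph{decisive} for the pair $(q,q')$ if $|T_K(q,q')|>aK\lambda_K$. Only levels $K\le N$ can be decisive.
\item Say that $q$ \emph{beats} $q'$ if the tally at the highest decisive level is positive, or if no level is decisive and $T_0(q,q')>0$. No list beats itself.
\item Let $\rad(q)=\sup\{|q'-q|: q\text{ does not beat }q'\}$. Return a list $\hat q$ such that
\begin{equation}\label{output}
|\hat q-q|\le\rad(q)\qquad\text{for every }q\in\R^M .
\end{equation}
\end{enumerate}

Such a list exists. The tallies are antisymmetric, so two lists cannot beat each other, and hence $|q-q'|\le\max\{\rad(q),\rad(q')\}$. If every radius is infinite, (\ref{output}) is vacuous. Otherwise a sequence along which $\rad$ tends to its infimum is bounded, and any of its limit points satisfies (\ref{output}). The solutions form a closed convex set, and we take the one nearest to the plain average. This rule is semialgebraic, hence measurable. To bound the error, it suffices by (\ref{output}) to show that $Q$ beats every distant list.

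Several ingredients are classical. Estimation by pairwise tests and the radius $\rad$ come from Le Cam and Birg\'e~\cite{Birge}, and clipped test statistics from Huber~\cite{Huber}. A bounded ratio like $b_i$ appears in $\rho$-estimation~\cite{BB}. Thresholds that grow with the level are in the spirit of Lepski~\cite{Lepski}.

\section{Results and analysis}

Throughout, $c$ and $C$ are positive absolute constants, and $C_\eta$ depends only on $\eta\in(0,1)$. We write $\asymp$ for equality up to absolute factors. Proofs are in the Appendix.

\subsection*{Effect of the number of objects, raters and cheaters}

For the analysis only, order the raters so that $\sigma_1\le\dots\le\sigma_N$. Let $g(t)=\Prob(|\xi|\le t/2)$, where $\xi$ is a standard Gaussian. This is the total variation distance between two Gaussians of unit width whose centers are $t$ apart. Call a distance $\delta>0$ \emph{confusable} if, for some $j\in\{0,\dots,N\}$,
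\begin{equation}\label{rho}
\sum_{i\le j}g(\delta/\sigma_i)\le2k
\qquad\text{and}\qquad
\sum_{i>j}\frac{\delta^2}{\sigma_i^2}\le M .
\end{equation}
The first condition lets the coalition neutralize the $j$ best raters at distance $\delta$. The second says that the others are too noisy to resolve that distance. Any distance below a confusable one is confusable. Let $\rho_k(\sigma)$ be the supremum of the confusable distances. It is finite exactly when $N\ge2k+1$.

\begin{theorem}[The oracle error]\label{thm:oracle}
Let $M\ge1$ and $N\ge2k+1$, and fix any widths. Consider decoders, possibly randomized, that know $k$ and the width of every rater.
\begin{enumerate}
\item[(a)] For every such decoder there are $Q$ and an attack for which $|q-Q|\ge c\,\rho_k(\sigma)$ with probability at least $1/5$.
\item[(b)] Some such decoder satisfies $|q-Q|\le C_\eta\,\rho_k(\sigma)$ with probability at least $1-\eta$, for every $Q$ and every attack.
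\end{enumerate}
\end{theorem}

Without cheaters, $\rho_0=(M/\sum_i\sigma_i^{-2})^{1/2}$, the error of the optimally weighted average. If all widths equal $1$, then
\begin{equation}\label{equal}
\rho_k\asymp\sqrt{\frac{M}{N-2k}}+\frac kN\sqrt{\log\frac{eN}{N-2k}},
\end{equation}
which is the unconstrained rate of~\cite{PN}. To see this, note that $j=2k$ and $j=N$ give the lower bounds $\sqrt{M/(N-2k)}$ and $g^{-1}(2k/N)$. According as $j\le(N+2k)/2$ or not, a confusable distance is at most $\sqrt{2M/(N-2k)}$ or $g^{-1}(4k/(N+2k))$. Finally, $g^{-1}(u)\asymp u\sqrt{\log(e/(1-u))}$.

\subsection*{Intentional distortion with unknown rating capabilities}

Following~\cite{CDKL}, we compare our decoder with an oracle that has lost its best rater. Put
\[
\rho_k^-(\sigma)=\rho_k(\sigma_2,\dots,\sigma_N),
\qquad
\mu=1+\frac{\log\log(k+3)}{M}.
\]

\begin{theorem}[Decoding from the ratings alone]\label{thm:upper}
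The decoder of Section 2 uses neither the widths nor $k$. For all $M\ge3$, all $N\ge2k+2$, all widths, all $Q$ and every attack on $k$ rows, it satisfies
\[
|\hat q-Q|\le C_\eta\,\sqrt\mu\;\rho_k^-(\sigma)
\]
with probability at least $1-\eta$.
\end{theorem}

The oracle in this comparison faces the same number $k$ of cheaters, and the factor $C_\eta\sqrt\mu$ involves neither $N$ nor any ratio of widths. In the case $M=N$ simulated in~\cite{YZLM} we have $\mu\le2$. Ignorance of the widths and of $k$ then costs only one rater and a constant.

For example, suppose that $n\ge3k+2$ unidentified raters have width at most $1$, among any number of others. A split as in (\ref{rho}) of the community without its best rater induces a split of $n-1$ of these good raters. So $\rho_k^-$ is at most the value for $n-1$ raters of width $1$, and (\ref{equal}) gives
\[
\Delta\le C_\eta\sqrt\mu\,\Bigl(\frac1{\sqrt n}+\frac{k}{n\sqrt M}\Bigr).
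\]

The best rater cannot in general be restored to the benchmark. Take $N=2k+2$, draw $Q$ from a very wide Gaussian, and let $Q'=Q+Z$ with $Z$ standard Gaussian. Scatter $k+1$ rows around $Q$ and $k+1$ rows around $Q'$, all with a tiny width $s$. These data arise from the truth $Q$ with $2k+1$ raters of width $s$, one of width $\sqrt{1+s^2}$, and $k$ rewritten rows. As the law of $Q$ widens, the law of $(Q,Q')$ approaches that of $(Q',Q)$ in total variation. Every decoder therefore errs by at least $|Z|/2$ with probability close to $1/2$ or more, while $\rho_k\to0$ as $s\to0$.

\subsection*{The limit of stability against the worst abuses}

The factor $\sqrt\mu$ is also unavoidable.

\begin{theorem}[The price of unknown widths]\label{thm:lower}
Let $M\ge3$ and $N\ge3k+2$. For every decoder that is not told the widths, even one that is told $k$, there are widths, qualities $Q$ and an attack on $k$ rows for which
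\[
|q-Q|\ge c\,\sqrt\mu\;\rho_k^-(\sigma)
\]
with probability at least $1/5$.
\end{theorem}

The hard community has about $2k$ nearly perfect experts, whom the coalition splits into two camps. The decision then falls to about $\sqrt{\log k}$ groups of ordinary raters. Each group is larger than the one before, and has a noisier average. Which group deserves trust depends on how much of its budget the coalition has left. That depends on the exact number of experts, which the oracle knows and the decoder does not. By chance some group average deviates by about $\sqrt{\log\log k}$ standard deviations, and the coalition makes that group look like the one to trust.

\section{Outlook and Concluding Summary}

Formula (\ref{rho}) gives the best accuracy attainable from any community of Gaussian raters under any number of cheaters. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, beyond the loss of one rater, the worst-case price of not knowing the rating capabilities is of order $\sqrt{1+\log\log(k+3)/M}$. The raters can still be ranked as in~\cite{YZLM}. By the triangle inequality, $\sqrt{V_i(\hat q)}$ is within $\Delta$ of the value $\sqrt{V_i(Q)}$ that one would compute from the true qualities.

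These results concern accuracy and not speed. The decoder is defined through all pairs of lists, and we have no algorithm for it that is polynomial in $M$. The guarantees hold at any fixed confidence, and we have not optimized the dependence on $\eta$. They assume Gaussian noise and a complete rating matrix, so the exponential and power-law voting distributions of~\cite{YZLM} are not covered. Finally, the lower bounds let the coalition choose its members after seeing the ratings. A coalition fixed in advance may be weaker.

\appendix
\section*{Appendix}

We use the following standard facts. In (F1) and (F2) the sample points are independent but need not be identically distributed, and $s\ge1$.
\begin{itemize}
\item[(F1)] \emph{Talagrand's inequality}~\cite{KR}. For a separable class of functions bounded by $1$, let $F=\sup_f|\sum_i(f(X_i)-\E f(X_i))|$ and $\nu=\sup_f\sum_i\E f(X_i)^2$. Then $F\le C(\E F+\sqrt{\nu s}+s)$ with probability at least $1-e^{-s}$.
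\item[(F2)] Take $n$ points and a class of sets of VC dimension $D$. With probability at least $1-e^{-s}$, the number of points in every set of the class is within $C\sqrt{n(D+s)}$ of its mean. This is the VC entropy bound after symmetrization~\cite{Ver}, combined with the bounded differences inequality.
\item[(F3)] \emph{Sudakov--Fernique}~\cite{Ver}. Of two centered Gaussian processes, the one whose increments all have smaller variance has the smaller expected supremum.
\item[(F4)] If a sum of independent Bernoulli variables has mean at most an integer $r$, then it is at most $r$ with probability at least $1/2$~\cite{JS}.
\end{itemize}
We also use
\begin{equation}\label{gfacts}
\tfrac13\min\{1,t\}\le g(t)\le\min\{1,t\},
\qquad
1-g(t)\ge\tfrac14e^{-t^2/4}.
\end{equation}
The first pair follows from the concavity of $g$. The last bound follows by integrating the Gaussian density over $[t/2,t/2+1]$.

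\section{Honest votes}

In this appendix and the next, $M\ge3$ and, by translation, $Q=0$. The honest vote of rater $i$ for the truth against $q$ is
\[
v_i^K(q)=\clip(Kb),\qquad
b=\frac{z}{2+z},\qquad
z=\frac{|q|^2-2\langle q,X_i\rangle}{|X_i|^2}\ge-1 .
\]
For a level $K$ we write
\[
m=\min\{K,M\},\qquad \phi_K(t)=\min\{1,\;t,\;Kt^2/M\},
\]
and we set $L=100$. The assumption $M\ge3$ gives
\begin{equation}\label{inv}
\E|X_i|^{-2}=\frac1{(M-2)\sigma_i^2}\le\frac3{M\sigma_i^2}.
\end{equation}

\begin{lemma}[One vote]\label{lem:one}
Let $t=|q|/\sigma_i$. Then
\[
\E v_i^K(q)\ge c\,\phi_K(t),
\qquad
\E v_i^K(q)^2\le30\,\frac Km\,\frac{Kt^2}{M}.
\]
Moreover, $v_i^K(q)$ is a $7K$-Lipschitz function of the pair $(\alpha,\omega)=(|q|/|X_i|,\ \langle q,X_i\rangle/|X_i|^2)$.
\end{lemma}

\begin{proof}
Scale and rotate so that $\sigma_i=1$ and $q=te_1$. Let $Y=t/2-\langle e_1,Z_i\rangle$, and let $R^2$ be the sum of squares of the other coordinates of $Z_i$. Then
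\[
b=\frac{tY}{Y^2+t^2/4+R^2}.
\]
The vote is odd in $Y$, and the density of $Y$ at $-y$ is $e^{-ty}$ times its density at $y$. Hence
\[
\E v_i^K=\E\bigl[v_i^K\,(1-e^{-tY});\ Y>0\bigr],
\]
where the integrand is nonnegative. The event $\{1\le Y-t/2\le2,\ R^2\le2M\}$ has probability at least $c$. On it, with $u=\max\{t,t^2\}$, we have $b\ge u/(10M+2t^2)$. So $v_i^K\ge\frac1{12}\min\{1,Ku/M\}$, and also $1-e^{-tY}\ge\frac12\min\{1,t\}$. Since $u\min\{1,t\}=t^2$, the product is at least $\phi_K(t)/24$.

Next, $z=\alpha^2-2\omega$ and $|b|\le|z|$. Thus $|v_i^K|\le\min\{1,K\alpha^2\}+2K|\omega|$, and $(v_i^K)^2\le2K\alpha^2+8K^2\omega^2$. The second bound follows from $\E\alpha^2\le3t^2/M$ and $\E\omega^2=\E\alpha^2/M$.

Finally, on the convex cone $|\omega|\le\alpha$ we have $2+z\ge1+(\alpha-1)^2$. Therefore $|\partial_\omega b|=4/(2+z)^2\le4$ and $|\partial_\alpha b|=4\alpha/(2+z)^2\le5$.
\end{proof}

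The next lemma shows that precise raters cast nearly full votes. It must not lose a constant factor, because the tally will be compared with exactly $2k$.

\begin{lemma}[Precise raters]\label{lem:sat}
Let $K$ be a level, $\delta>0$ and $s\ge1$. Let $A$ be a set of raters with $t_i=\delta/\sigma_i\ge L\sqrt{M/m}$. With probability at least $1-2e^{-s}$, for all $|q|\ge\delta$ and all $K'\ge K$,
\[
\sum_{i\in A}v_i^{K'}(q)\ge\sum_{i\in A}\frac{1+g(t_i/L)}2-4(m+s).
\]
\end{lemma}

\begin{proof}
Let $u=q/|q|$, and suppose that
\begin{equation}\label{sat}
\langle u,Z_i\rangle\le t_i/4
\qquad\text{and}\qquad
|Z_i|^2\le Kt_i^2/8 .
\end{equation}
Then $z\ge4/K$, so $b\ge2/(K+2)\ge1/K$ and $v_i^{K'}(q)=1$. It remains to count the raters who violate (\ref{sat}).

We have $\E e^{|Z_i|^2/4}=2^{M/2}$ and $Kt_i^2\ge L^2M$. So the second condition fails with probability at most $2^{M/2}e^{-Kt_i^2/32}\le e^{-t_i^2/32}$. By Chernoff's bound, with probability at least $1-e^{-s}$ it fails for at most $s+2\sum_Ae^{-t_i^2/32}$ raters.

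For the first condition, consider the convex function $f(u)=\sum_A(\langle u,Z_i\rangle-t_i/8)_+^2$. Let $\mathcal N$ be a $\frac12$-net of the unit sphere with at most $5^M$ points. The unit ball lies in the convex hull of $2\mathcal N$, so $\sup_{|u|=1}f(u)\le\max_{w\in\mathcal N}f(2w)$. For a standard Gaussian $\xi$,
\[
\E e^{(2\xi-t/8)_+^2/16}\le1+\E\bigl[e^{\xi^2/4};\,\xi>t/16\bigr]\le1+e^{-t^2/1024}.
\]
A union bound gives, with probability at least $1-e^{-s}$,
\[
\sup_{|u|=1}f(u)\le16\Bigl(2M+s+\sum_Ae^{-t_i^2/1024}\Bigr).
\]
Each violator contributes at least $t_i^2/64\ge16M/m$ to $f(u)$. So for every $u$ there are at most $2m+s+\sum_Ae^{-t_i^2/1024}$ violators.

A violation lowers a vote by at most $2$. The sum of the votes is therefore at least $|A|-4(m+s)-6\sum_Ae^{-t_i^2/1024}$. For $t\ge L$, (\ref{gfacts}) gives
\[
6e^{-t^2/1024}\le\tfrac18e^{-(t/L)^2/4}\le\tfrac12\bigl(1-g(t/L)\bigr).\qedhere
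\]
\end{proof}

\begin{lemma}[Arbitrary raters]\label{lem:drift}
There are absolute constants $c_0,C_0>0$ with the following property. Let $B$ be any set of raters, $K$ a level and $y\ge1$, and put $S_K(\delta)=\sum_{i\in B}\phi_K(\delta/\sigma_i)$. With probability at least $1-C_0e^{-my}$, for all $q$,
\[
\sum_{i\in B}v_i^K(q)\ge c_0S_K(|q|)-C_0Ky .
\]
\end{lemma}

\begin{proof}
Let $\theta=M/K$ if $K\ge M$, and $\theta=L\sqrt{M/K}$ if $K<M$. In the latter case $\phi_K(t)=\min\{1,Kt^2/M\}$. Call rater $i$ \emph{strong} at distance $\delta$ if $t=\delta/\sigma_i>\theta$, and \emph{weak} otherwise. In both cases,
\[
Kt^2/M\le L^2\phi_K(t)\ \text{ for weak raters},
\qquad
\phi_K(t)\ge m/K\ \text{ for strong raters}.
\]
Let $n(\delta)$ be the number of strong raters in $B$, and put $H=S_K+(m/K)n$. Both terms are nondecreasing in $\delta$, and $S_K\le H\le2S_K$. We divide the distances into the intervals
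\[
I_p=\{\delta>0:(p-1)K\le H(\delta)<pK\},\qquad p=1,2,\dots
\]
Dividing by the value of $H$ is what keeps the ratios of the widths out of the bound.

Fix a nonempty $I_p$ and a number $w\ge1$, and put $s=mw$ and $\bar\delta=\sup I_p$. Let $U\subseteq B$ consist of the raters that are weak throughout $I_p$, and let $W=B\setminus U$. If $\bar\delta=\infty$, then $U$ is empty. The sets of strong raters are nested, so
\begin{equation}\label{sizes}
|W|\le\frac{pK^2}{m},
\qquad
\sum_{i\in U}\frac{\bar\delta^2}{M\sigma_i^2}\le L^2p .
\end{equation}

\emph{The raters in $U$.} Let $F=\sup_{|q|\le\bar\delta}|\sum_U(v_i^K(q)-\E v_i^K(q))|$, and let $\xi_i,\xi_i'$ be independent standard Gaussians. Symmetrization and $v_i^K(0)=0$ give $\E F\le C\,\E\sup_{|q|\le\bar\delta}\sum_U\xi_iv_i^K(q)$. Given the $X_i$, the Lipschitz bound of Lemma~\ref{lem:one} shows that the increments of this process are dominated by those of
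\[
7K\Bigl(|q|\sum_U\frac{\xi_i}{|X_i|}+\Bigl\langle q,\sum_U\frac{\xi_i'X_i}{|X_i|^2}\Bigr\rangle\Bigr).
\]
By (F3), Jensen's inequality, (\ref{inv}) and (\ref{sizes}),
\[
\E F\le CK\bar\delta\Bigl(\sum_U\E|X_i|^{-2}\Bigr)^{1/2}\le CK\sqrt p .
\]
Lemma~\ref{lem:one} and (\ref{sizes}) also give $\nu\le CpK^2/m$ in (F1). Hence $F\le CK(\sqrt{pw}+w)$ with probability at least $1-e^{-s}$.

\emph{The raters in $W$, when $K\ge M$.} Write $\clip(Kb)=-1+\int_{-1}^1\mathbf 1\{Kb>r\}\,dr$. As a condition on the row $x$, the inequality $Kb>r$ says that a linear combination of $|x|^2$, the coordinates of $x$ and $1$ is positive. Such sets have VC dimension at most $M+2$. By (F2) and (\ref{sizes}), with probability at least $1-e^{-s}$, the sum $\sum_Wv_i^K(q)$ is within $C\sqrt{|W|Mw}\le CK\sqrt{pw}$ of its mean for all $q$.

\emph{The raters in $W$, when $K<M$.} Now $H=S_K+n$, so $n$ varies by less than $K$ on $I_p$. All but at most $K$ members of $W$ are therefore strong throughout $I_p$. If there are such members, then $\inf I_p>0$, and we apply Lemma~\ref{lem:sat} to them with $\delta=\inf I_p$. The remaining votes are at least $-1$. With probability at least $1-2e^{-s}$, for all $|q|\in I_p$,
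\[
\sum_Wv_i^K(q)\ge\tfrac12|W|-10Kw\ge\tfrac12\sum_W\phi_K(|q|/\sigma_i)-10Kw .
\]

Combine these estimates with the bound on the mean in Lemma~\ref{lem:one}. With probability at least $1-3e^{-mw}$, for all $|q|\in I_p$,
\[
\sum_Bv_i^K(q)\ge cS_K(|q|)-CK(\sqrt{pw}+w).
\]
Take $w=y+\kappa^2p$ with $0<\kappa\le1$. Then $\sqrt{pw}+w\le3\kappa p+2y/\kappa$, while $pK\le2S_K(|q|)+K$. For a small absolute $\kappa$, the right side of the last display is at least $\frac c2S_K(|q|)-C'Ky$. The failure probabilities add up to at most $3e^{-my}\sum_pe^{-\kappa^2p}$.
\end{proof}

\section{The upper bounds}\label{app:upper}

The following deterministic lemma finds, for any community, a level at which the truth wins. The only exception is a community whose best raters all lie close to the truth.

\begin{lemma}[Choice of level]\label{lem:level}
For every $\Gamma\ge1$ there is $\Lambda_0\ge L$ with the following property. Let $N\ge2k+1$, and put $\Lambda=\Lambda_0\sqrt\mu$, $\delta=2\Lambda\rho_k(\sigma)$ and $t_i=\delta/\sigma_i$. Then at least one of these statements holds.
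\begin{enumerate}
\item[(i)] There are a level $K$ and a set $A$ of raters, with $t_i\ge L\sqrt{M/m}$ on $A$, such that
\begin{equation}\label{margin}
\sum_{i\in A}\frac{1+g(t_i/L)}2+c_0\sum_{i\notin A}\phi_K(t_i)\ge2k+\Gamma K\lambda_K .
\end{equation}
\item[(ii)] We have $t_i\ge L\sqrt M$ for all $i\le2k+1$, and $\sum_{i\le2k+1}e^{-t_i^2/4}\le16\Gamma$.
\end{enumerate}
The lemma remains true if $\mu$ and all the $\lambda_K$ are replaced by $1$.
\end{lemma}

\begin{proof}
Let $j\ge0$ be the least index with $\sum_{i>j}(t_i/\Lambda)^2\le M$. The distance $\delta/\Lambda=2\rho_k$ is not confusable. Together with the minimality of $j$, this gives
\begin{equation}\label{two}
\sum_{i\le j}g(t_i/\Lambda)>2k,\qquad j\ge2k+1,\qquad\sum_{i\ge j}t_i^2>\Lambda^2M .
\end{equation}
Since $\Lambda\ge L$, each term of the first sum in (\ref{margin}) is at least $\frac12(1+g(t_i/\Lambda))\ge g(t_i/\Lambda)$. Every level chosen below is at most $\max\{2M,4k\}$, so it satisfies $\lambda_K\le2\mu$. This inequality, $\lambda_2=1$ and $\mu\ge1$ are all that we use about $\lambda_K$ and $\mu$, which proves the last sentence of the lemma.

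\emph{Case 1: $t_j\ge L\sqrt M$.} Take $K=2$ and $A=\{1,\dots,j\}$. By (\ref{two}) and (\ref{gfacts}), the left side of (\ref{margin}) is at least
\[
2k+\frac12\sum_{i\le j}\bigl(1-g(t_i/\Lambda)\bigr)\ge2k+\frac18\sum_{i\le j}e^{-t_i^2/4}.
\]
If the last sum exceeds $16\Gamma$, then (i) holds. Otherwise (ii) holds.

\emph{Case 2: $L\le t_j<L\sqrt M$.} Let $K$ be the power of two in $[L^2M/t_j^2,\,2L^2M/t_j^2)$, and let $A=\{1,\dots,j-1\}$. Then $2\le K<2M$ and $t_j\ge L\sqrt{M/m}$. For $i\ge j$ we have $Kt_i^2/M\le\min\{2L^2,2Lt_i\}$, so $\phi_K(t_i)\ge Kt_i^2/(2L^2M)$. By (\ref{two}),
\begin{equation}\label{gain}
\sum_{i\notin A}\phi_K(t_i)\ge\frac{K\Lambda^2}{2L^2}.
\end{equation}
The first sum in (\ref{margin}) is at least $2k-1$.

\emph{Case 3: $t_j<L$.} Let $A=\{i:t_i\ge L\}=\{1,\dots,h\}$, where $h<j$, and put $d=(2k-\sum_Ag(t_i/\Lambda))_+$. By (\ref{two}) and $g(t)\le t$, we have $\sum_{h<i\le j}t_i\ge\Lambda d$. Let $K$ be the power of two in $[K_0,2K_0)$, where $K_0=\max\{M,d/\Lambda\}$. Then $m=M$, and the first sum in (\ref{margin}) is at least $2k-d\ge2k-\Lambda K$.

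Inequality (\ref{gain}) holds here too. If $Kt_j/M\le2L$, then $Kt_i^2/M\le\min\{2L^2,2Lt_i\}$ for $i\ge j$, and we argue as in Case 2. If $Kt_j/M>2L$, then $K>2M$, so $d/\Lambda=K_0>K/2$. For $h<i\le j$ we then have $\phi_K(t_i)=\min\{1,t_i\}\ge t_i/L$. These terms add up to at least $\Lambda d/L\ge K\Lambda^2/(2L)$.

In Cases 2 and 3, the left side of (\ref{margin}) is thus at least $2k+K(c_0\Lambda^2/(2L^2)-\Lambda)$. For $\Lambda_0$ large in terms of $\Gamma$, this is at least $2k+2\Gamma K\mu\ge2k+\Gamma K\lambda_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $y\ge2$ with $(C_0+2)e^{-y}\le\eta/2$, and set
\[
a=(C_0+5)y,\qquad\Gamma=3a,\qquad s_0=4a/c_0,\qquad
\epsilon=\min\Bigl\{\frac14,\frac{\sqrt\eta}{17s_0}\Bigr\}.
\]
For a fixed set $B$, apply Lemma~\ref{lem:drift} at every level $K'$, with $y\lambda_{K'}$ in place of $y$. The failure probability is at most $C_0e^{-K'y}$ if $K'<M$, and at most $C_0e^{-My}r^{-2}$ if $K'=2^r\ge M$. These add up to at most $C_0e^{-y}$. Outside an event of that probability,
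\begin{equation}\label{all}
\sum_{i\in B}v_i^{K'}(q)\ge c_0S_{K'}(|q|)-C_0yK'\lambda_{K'}
\qquad\text{for all $q$ and all levels $K'$}.
\end{equation}
Now apply Lemma~\ref{lem:level} to the raters $2,\dots,N$, so that $\delta=2\Lambda_0\sqrt\mu\,\rho_k^-$.

\emph{Suppose that (i) holds.} Use (\ref{all}) for $B=\{2,\dots,N\}\setminus A$, and Lemma~\ref{lem:sat} for $A$ with $s=y$. Rater $1$ votes at least $-1$, the attack costs at most $2k$, and $1+4(m+y)\le5Ky$. Also, $\phi_K(t)$ is nondecreasing in both $K$ and $t$. So with probability at least $1-\eta$, (\ref{margin}) gives
\[
T_{K'}(0,q)\ge3aK\lambda_K-aK'\lambda_{K'}
\qquad\text{for all $|q|\ge\delta$ and all $K'\ge K$}.
\]
Level $K$ is decisive for the truth, and no higher level is decisive against it. Hence $\rad(0)\le\delta$.

\emph{Suppose that (ii) holds.} Let $A=\{1,\dots,2k+2\}$, now including the best rater, and let $B$ be its complement. On $A$ we have $t_i\ge L\sqrt M$, and $\sum_Ae^{-t_i^2/4}\le16\Gamma+1$. For $R\ge2$ and $i\in A$,
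\begin{equation}\label{ball}
\Prob(|X_i|>R\delta)\le2^{M/2}e^{-R^2t_i^2/4}\le e^{-R^2}e^{-t_i^2/4}.
\end{equation}
So for some $R$ depending only on $\eta$, all these rows lie within $R\delta$ of $0$ with probability at least $1-\eta/4$.

Assume this event and (\ref{all}), and let $|q|\ge R\delta/\epsilon$. Every honest row in $A$ has $|X_i|\le\epsilon|q|$, hence $b\ge4/5$. It contributes $+1$ to every tally, including $T_0$. After the attack,
\[
T_{K'}(0,q)\ge2+c_0S_{K'}(|q|)-aK'\lambda_{K'}
\qquad\text{for all levels }K'.
\]
No level is decisive against the truth. If $S_2(|q|)\ge s_0$, then level $2$ is decisive for it.

The remaining $q$ satisfy $|q|\le\bar\delta=\sup\{r:S_2(r)<s_0\}$, where $\bar\delta$ may be infinite. Let $p_i=\Prob(|X_i|\le2\bar\delta)$. Markov's inequality and (\ref{inv}) give $p_i\le\min\{1,12\bar\delta^2/(M\sigma_i^2)\}$, so $\sum_Bp_i\le6s_0$. Suppose that two honest rows of $B$ lie within $\epsilon|q|$ of such a $q$. Then both have length at most $2\bar\delta$, and their unit directions are within $4\epsilon$ of each other.

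The directions are uniform and independent of the lengths. Two of them are within $4\epsilon$ with probability at most $4\epsilon^2$. This value is exact for $M=3$, and for $M>3$ the bound follows by projecting one direction onto a three-dimensional subspace containing the other. So the probability that any such pair of rows exists is at most $\frac12(6s_0)^2\cdot4\epsilon^2\le\eta/4$. If none exists, then
\[
T_0(0,q)\ge(2k+2)-1-2k>0 ,
\]
and the truth beats $q$. Hence $\rad(0)\le R\delta/\epsilon$ with probability at least $1-\eta$.

In both cases (\ref{output}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}(b)]
Let $M\ge3$, and keep $y$, $a$ and $\Gamma$ as above. Apply Lemma~\ref{lem:level} to all $N$ raters, with $\mu$ and the $\lambda_K$ replaced by $1$. Then $\delta=2\Lambda_0\rho_k$, and the oracle knows which alternative holds.

Under (i) it knows $K$. It decides every election by the sign of $T_K$ and returns a solution of (\ref{output}). Lemmas~\ref{lem:sat} and~\ref{lem:drift} at this single level give $T_K(0,q)\ge2aK>0$ for all $|q|\ge\delta$, with probability at least $1-\eta$. The error is then at most $\delta$.

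Under (ii) it returns a point within $R\delta$ of at least $k+1$ of the rows $x_1,\dots,x_{2k+1}$, if there is one. By (\ref{ball}), the truth is such a point with probability at least $1-\eta$. Any two such points are close to a common row, so the error is at most $2R\delta$.

If $M<3$, the oracle appends simulated ratings of $3-M$ objects of quality zero. This multiplies $\rho_k$ by at most $\sqrt3$.
\end{proof}

\section{The lower bounds}

Both lower bounds use one principle. Construct two random triples $(Q,\sigma,X)$ and $(Q',\sigma',X')$ on one probability space, each obeying (\ref{model}) given its qualities and widths. Let $r(\cdot)$ be a target error depending on the widths, and let
\begin{equation}\label{event}
E=\bigl\{X\text{ and }X'\text{ differ in at most $2k$ rows, and }|Q-Q'|\ge r(\sigma)+r(\sigma')\bigr\}.
\end{equation}
On $E$, fix a rating matrix that is within $k$ rows of both $X$ and $X'$. In either scenario, the attack samples the other triple from its conditional law, and presents that matrix when $E$ occurs. The decoder then gives the same answer in both scenarios, so its error is at least $r$ in one of them. Therefore, for some fixed qualities, widths and attack, the error is at least $r$ with probability at least $\Prob(E)/2$.

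\begin{proof}[Proof of Theorem~\ref{thm:oracle}(a)]
The argument merges posterior symmetrization and maximal coupling, which Peng and Neykov~\cite{PN} use separately for equal widths.

Let $\delta=\rho_k/2$ and take $j$ as in (\ref{rho}). Draw $Q$ from the centered Gaussian with variance $\delta^2/(40M)$ per coordinate, and draw the rows $X_i$ with $i>j$. Let $Q'$ be an independent draw from the posterior of $Q$ given these rows, and put $X_i'=X_i$ for $i>j$. By (\ref{rho}), the posterior variance $\tau^2$ per coordinate lies between $\delta^2/(41M)$ and $\delta^2/(40M)$. Since $|Q-Q'|^2$ has the law of $2\tau^2\chi_M^2$, we have $c\delta\le|Q-Q'|\le\delta$ with probability at least $9/10$.

For $i\le j$, draw the pairs $(X_i,X_i')$ independently from maximal couplings of the Gaussians of width $\sigma_i$ centered at $Q$ and $Q'$. The two rows differ with probability $g(|Q-Q'|/\sigma_i)$. If $|Q-Q'|\le\delta$, these probabilities add up to at most $2k$. By (F4), at most $2k$ rows then differ with conditional probability at least $1/2$. Thus $\Prob(E)\ge9/20$ for $\sigma'=\sigma$ and $r=c\delta/2$.
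\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C_1$ be a large absolute constant. If $\log\log(k+3)\le C_1M$, then $\mu$ is bounded. For equal widths, (\ref{equal}) gives $\rho_k^-\asymp\rho_k$, and Theorem~\ref{thm:oracle}(a) proves the claim.

Otherwise put $J=\lfloor\sqrt{\log k}\rfloor$. By the choice of $C_1$, we may assume that $J$ exceeds any given absolute constant, and that
\[
M\le\log J,\qquad \log J\ge cM\mu,\qquad 2J^{40J}\le k .
\]

\emph{The scenarios.} In scenario $0$ the truth is $Q=0$. There are $2k$ experts of width $s_*<1$, so small that $2k(1-g(1/s_*))\le1$. The other raters form groups $f=1,\dots,J$, with sizes $n_f$ and widths $s_f$ given by
\[
n_f=J^{20(J+f)}\ \ (f<J),\qquad
n_J=N-2k-\sum_{f<J}n_f\ge J^{40J},\qquad
s_f=J^f\sqrt{n_f}.
\]
The average of group $f$ has standard deviation $J^f$ in each coordinate.

In scenario $h\in\{1,\dots,J\}$ the truth is $\delta_he_1$, where $\delta_h=\frac12J^h\sqrt{\log J}\le J^{h+1}$. The groups $f\ge h$ keep their sizes and widths. Each group $f<h$ has $n_f+d_f$ members of variance $s_f^2(1+\zeta_f)$, where
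\[
\zeta_f=\delta_h/s_f\le J^{-8J},\qquad d_f=\lceil J^3n_f\zeta_f\rceil .
\]
The number of experts is lowered to $2k-d$, where $d=\sum_{f<h}d_f$, so there are still $N$ raters. For $f<h$ we have $n_f\zeta_f\le J^{10(J+f)+h+1-f}\le J^{10(J+h)-8}$. Hence
\begin{equation}\label{deficit}
d\le2J^{10(J+h)-4}\le\min\{k,\ 2\sqrt{n_h}/J^4\}.
\end{equation}

\emph{The oracle errors.} We claim that $\rho_k^-\le2\sqrt MJ^h$ in scenario $h$. Remove one expert, and let $\delta=2\sqrt MJ^h$. Group $h$ contributes $4M$ to $\sum_i\delta^2/\sigma_i^2$, and each expert contributes more than $M$. If the second condition of (\ref{rho}) holds, the first $j$ raters must therefore include all the experts and at least three quarters of group $h$. By (\ref{gfacts}) and (\ref{deficit}),
\[
\sum_{i\le j}g(\delta/\sigma_i)
\ge2k-d-2+\tfrac34n_h\,g\bigl(2\sqrt{M/n_h}\bigr)
\ge2k-d-2+\tfrac12\sqrt{Mn_h}>2k .
\]
So $\delta$ is not confusable, which proves the claim. Scenario $0$ has the same widths as scenario $1$. The distance condition in (\ref{event}) therefore holds between scenario $0$ and every scenario $h$, with
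\[
r=\tfrac18\sqrt{(\log J)/M}\;\rho_k^-\ \ge\ c\sqrt\mu\,\rho_k^- .
\]
It remains to couple the ratings.

\emph{Hiding the shift of the small groups.} Let $P_0$ be the law of the $N-2k$ non-expert rows in scenario $0$. Let $P_h$ be the same law with the groups $f\ge h$ shifted by $\delta_he_1$. For $f<h$, completing the square shows that the density of $\mathcal N(0,s_f^2I)$ is at most $w_f$ times that of $\mathcal N(\delta_he_1,s_f^2(1+\zeta_f)I)$, where
\[
w_f=(1+\zeta_f)^{M/2}e^{\zeta_f/2}\le1+2M\zeta_f .
\]
Run rejection sampling for the first law on an infinite sequence of draws from the second. The first $n_f+d_f$ draws serve as group $f$ of scenario $h$. The first $n_f$ accepted draws are exactly a sample from $\mathcal N(0,s_f^2I)$. The expected number of rejections before that sample is complete is $n_f(w_f-1)$. By Markov's inequality, the number exceeds $d_f$ with probability at most $2M/J^3$. So scenario $h$ can be coupled with an array of law $P_h$ in such a way that, with probability at least $1-2/J$, all $N-2k$ rows of the array occur among the rows of the scenario.

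\emph{Hiding the shift of the large groups.} Draw $h$ uniformly from $\{1,\dots,J\}$, so that this array has law $\bar P=J^{-1}\sum_hP_h$. The likelihood ratios $\ell_h=dP_h/dP_0$ satisfy
\[
\E_{P_0}[\ell_h\ell_{h'}]
=\exp\Bigl(\delta_h\delta_{h'}\sum_{f\ge\max\{h,h'\}}J^{-2f}\Bigr)
\le\exp\bigl(\tfrac12J^{-|h-h'|}\log J\bigr).
\]
Hence $\chi^2(\bar P\,\|\,P_0)\le J^{-1/2}+e^{(\log J)/(2J)}-1$, which tends to zero as $J$ grows. Couple the array maximally with the non-expert rows of scenario $0$. For large $J$, with probability at least $9/10$, the rating matrix $\tilde X$ of scenario $0$ and the rating matrix $\tilde X'$ of scenario $h$ then share $N-2k$ rows, possibly in different positions.

\emph{Aligning the raters.} On this event choose a permutation $\pi_0$ such that $\tilde X_i=\tilde X'_{\pi_0(i)}$ for $N-2k$ indices $i$. Otherwise let $\pi_0$ be the identity. Let $\pi$ be an independent uniform permutation, and put
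\[
X_i=\tilde X_{\pi(i)},\qquad X'_i=\tilde X'_{\pi_0(\pi(i))},
\]
permuting the widths in the same way. Each of $\pi$ and $\pi_0\circ\pi$ is uniform and independent of $(h,\tilde X,\tilde X')$. Both permuted matrices therefore obey (\ref{model}) given their qualities and widths. They differ in at most $2k$ rows with probability at least $9/10$. So $\Prob(E)\ge9/10$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{YZLM} Y.-K. Yu, Y.-C. Zhang, P. Laureti, L. Moret, Decoding information from noisy, redundant, and intentionally-distorted sources, arXiv:cond-mat/0603620 (2006).
\bibitem{LMZY} P. Laureti, L. Moret, Y.-C. Zhang, Y.-K. Yu, Information filtering via iterative refinement, arXiv:physics/0608166 (2006).
\bibitem{KV} C. de Kerchove, P. Van Dooren, Iterative filtering in reputation systems, SIAM J. Matrix Anal. Appl. 31 (2010) 1812.
\bibitem{CDKL} F. Chierichetti, A. Dasgupta, R. Kumar, S. Lattanzi, Learning entangled single-sample Gaussians, Proc. SODA (2014).
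\bibitem{CV} S. Compton, G. Valiant, Near-optimal mean estimation with unknown, heteroskedastic variances, Proc. STOC (2024), arXiv:2312.02417.
\bibitem{HSS} Y. Han, A. Shetty, J. Shkrob, An empirical Bayes perspective on heteroskedastic mean estimation, arXiv:2603.13499 (2026).
\bibitem{DKLP} I. Diakonikolas, D. M. Kane, S. Liu, T. Pittas, Entangled mean estimation in high-dimensions, arXiv:2501.05425 (2025).
\bibitem{CGR} M. Chen, C. Gao, Z. Ren, Robust covariance and scatter matrix estimation under Huber's contamination model, Ann. Statist. 46 (2018) 1932.
\bibitem{PN} T. Peng, M. Neykov, Minimax rates for robust Gaussian mean estimation near the breakdown point under constraints, arXiv:2610.36283 (2026).
\bibitem{CLC} S. Chaudhuri, J. Li, T. A. Courtade, Robust estimation under heterogeneous corruption rates, arXiv:2508.15051 (2025).
\bibitem{NBY} J. K. C. Ng, T. B. Berrett, Y. Yu, Federated differential privacy with batch contamination, arXiv:2611.23551 (2026).
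\bibitem{JOR} A. Jain, A. Orlitsky, V. Ravindrakumar, Robust estimation algorithms don't need to know the corruption level, arXiv:2202.05453 (2022).
\bibitem{RIBJ} M. Rezvani, A. Ignjatovic, E. Bertino, S. Jha, Secure data aggregation technique for wireless sensor networks in the presence of collusion attacks, IEEE Trans. Dependable Secure Comput. 12 (2015) 98.
\bibitem{Birge} L. Birg\'e, Model selection via testing: an alternative to (penalized) maximum likelihood estimators, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006) 273.
\bibitem{Huber} P. J. Huber, A robust version of the probability ratio test, Ann. Math. Statist. 36 (1965) 1753.
\bibitem{BB} Y. Baraud, L. Birg\'e, Rho-estimators revisited: general theory and applications, Ann. Statist. 46 (2018) 3767.
\bibitem{Lepski} O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, Theory Probab. Appl. 35 (1990) 454.
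\bibitem{KR} T. Klein, E. Rio, Concentration around the mean for maxima of empirical processes, Ann. Probab. 33 (2005) 1060.
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press (2018), Chapters 6--8.
\bibitem{JS} K. Jogdeo, S. M. Samuels, Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation, Ann. Math. Statist. 39 (1968) 1191.
\end{thebibliography}

\end{document}
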